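\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareRobustCommand{\NOR}{\textnormal{\textsc{nor}}}
\DeclareRobustCommand{\PUR}{\textnormal{\textsc{purify}}}
\DeclareRobustCommand{\PC}{\textnormal{\textsc{Pure-Circuit}}}
\DeclareRobustCommand{\UDA}{\textnormal{UDA}}
\newcommand{\PPAD}{\textsf{PPAD}}
\newcommand{\FP}{\textsf{FP}}
\newcommand{\home}{\mathsf{h}}
\newcommand{\inp}{\mathsf{in}}

\title{A Short Proof that Finding Integral Stable Matchings\\ is PPAD-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

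\begin{document}
\maketitle

\begin{abstract}
Every unimodular hypergraph with strict preferences has a stable matching. Cs\'aji recently proved that finding one is \PPAD-complete, even in linear hypergraphs whose hyperedge sizes and degrees are at most three. We give a short proof of this theorem with all of these restrictions. We write a \PC{} instance as a Boolean formula and attach the same four preference lists to every variable. Stability forces the clauses of each gate to share one truth value, and they cannot all be false. Total unimodularity is certified by a tree of depth two. The tree also shows that hardness holds for transposes of network matrices, a case that Cs\'aji left open. We also reprove the companion theorem on University Dual Admission with a single gadget. This lowers the capacity bound from nine to five, and to two if students may list five programs.
\end{abstract}

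\section{Introduction}

Gale and Shapley~\cite{GS62} showed that two-sided markets have stable matchings and gave an efficient algorithm for finding one. When agents form larger coalitions, the market becomes a hypergraph in which every vertex ranks its hyperedges~\cite{AF03}. Existence can then fail, and it is NP-complete to decide~\cite{NH91}.

A fractional stable matching still exists by Scarf's lemma~\cite{Scarf67,AF03,BF16}, and finding one is \PPAD-complete~\cite{KPRST13}. If the incidence matrix is totally unimodular, the same lemma yields an integral solution. Bir\'o, Cs\'aji and Schlotter~\cite{BCS25} studied the resulting search problem. Polynomial algorithms are known for arborescence hypergraphs~\cite{CFHS25} and, more generally, for network hypergraphs~\cite{CK26}. Cs\'aji~\cite{Csa26} then proved that the general unimodular case is \PPAD-complete. That proof is the only one we know of, and it is our starting point.

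\paragraph{Kernels in perfect graphs.}
Stable matchings are the kernels of a digraph on the hyperedges. Cs\'aji's theorem therefore also settled the complexity of finding the kernels that Boros and Gurvich~\cite{BG96} guarantee in clique-acyclic orientations of perfect graphs. Tractable cases are given in~\cite{PIM20}.

\medskip
The other central theorem of~\cite{Csa26} concerns University Dual Admission (\UDA), in which a student needs the approval of both a program and its university. This problem, introduced in~\cite{BCS25}, is a stable $b$-matching problem on a network hypergraph. Cs\'aji showed that it is \PPAD-complete with university capacities at most nine.

\subsection{Our contribution}

We give simpler proofs of both theorems. They are independent of each other and use no result of~\cite{Csa26}. As in that paper, the only hardness result assumed is that of \PC~\cite{DFHM24}.

\paragraph{Unit capacities.}
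Theorem~\ref{thm:unimodular} gives \PPAD-completeness for linear unimodular hypergraphs with hyperedge sizes and degrees at most three. Our incidence matrices are transposes of network matrices. Cs\'aji asked whether this class admits a polynomial algorithm; it does not, unless $\PPAD\subseteq\FP$.

\paragraph{Capacities.}
Theorem~\ref{thm:uda} gives \PPAD-completeness of \UDA{} under all the restrictions of~\cite{Csa26}, with capacity five in place of nine. A variant with longer student lists needs only capacity two (Proposition~\ref{prop:two}). This answers the question in~\cite{Csa26} about the smallest hard capacity, since the problem is polynomial when all capacities are one~\cite{BCS25}.

\paragraph{Techniques.}
The unit-capacity proof in~\cite{Csa26} assembles the gates from six kinds of gadgets. It determines the input--output relation of each and composes these relations by a locality lemma. It then obtains unimodularity from Camion's theorem, by computing the lengths of holes and of chordless paths between ports modulo four.

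We keep two ideas of that proof: the encoding of a node by two bits, and the pair of coupled $2\times2$ marriage markets. Indeed, the eight lists that we attach to a node are those of Cs\'aji's gadget \textsc{break}$_0$. The new idea is to let this structure \emph{store} a node, and to let its two input hyperedges be \emph{clauses}, which may be shared between nodes. The two bits of a node are then never both one, and the only other property needed is that the two clauses agree. This makes the other five gadgets, the locality lemma and the case analysis of input--output relations unnecessary. An explicit tree replaces the whole parity argument.

For \UDA{} we take from~\cite{Csa26} the home and input programs, the pairs of students on whom a program and its university disagree, and the use of the master order to obtain a pure output. Our change is to rank the arriving students \emph{between} the two members of every such pair. One gadget then serves for all gates.

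\subsection{Proof overview}

\emph{Capacities (Section~\ref{sec:uda}).} A gate is a university with one spare seat. Each of its home programs is held either by an output student or by her rival, whom the university ranks low. If no student arrives from the inputs, the university is not full, and the rivals displace all output students. If two arrive, the university must reject one of them, so it cannot keep any rival.

\emph{Unit capacities (Section~\ref{sec:unimodular}).} A gate is described by two or three clauses. Each of them is a hyperedge, which belongs to a stable matching exactly when the clause is false. The lists of the output variables tie these hyperedges together, so that all or none of them are chosen. The first and the last clause cannot both be false, so none is chosen.

\paragraph{Organization.} Section~\ref{sec:prelim} fixes the definitions and states the results we use. The two reductions are in Sections~\ref{sec:uda} and~\ref{sec:unimodular}, which can be read in either order. Section~\ref{sec:conclusion} lists open questions.

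\section{Preliminaries}\label{sec:prelim}

\subsection{Stable hypergraph matching}

Let $\mathcal H=(V,E)$ be a hypergraph in which each vertex $v$ has a positive integer capacity $b(v)$ and a strict order $\succ_v$ on the hyperedges containing it. We call this order the \emph{list} of $v$; its length is the \emph{degree} of $v$. A set $M\subseteq E$ is a \emph{$b$-matching} if each $v$ lies in at most $b(v)$ of its members. It is \emph{stable} if each $e\notin M$ has a vertex $v$ that lies in $b(v)$ members of $M$ and prefers all of them to $e$. When $b\equiv1$ we speak of \emph{matchings}. We call $\mathcal H$ \emph{linear} if no two hyperedges have two common vertices.

Say that $f$ \emph{beats} $e$ if $f$ precedes $e$ in some list. Of two intersecting hyperedges, at least one beats the other. Hence $M$ is a stable matching if and only if, for every hyperedge $e$,
\begin{equation}\label{eq:star}
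 e\in M\iff\text{no member of $M$ beats $e$}.
\end{equation}

Let $A\in\{0,1\}^{V\times E}$ be the incidence matrix of $\mathcal H$. The hypergraph is \emph{unimodular} if $A$ is totally unimodular, meaning that all its square subdeterminants are $0$ or $\pm1$. In that case the polytope
\[
 \mathcal P(\mathcal H,b)=\{x\in[0,1]^E:Ax\le b\}
\]
is integral~\cite{Schrijver}. The hypergraph is \emph{normal} if $\mathcal P(\mathcal H,\mathbf 1)$ is integral~\cite{Lovasz72}.

A $0/1$ matrix is a \emph{network matrix} if its rows can be identified with the arcs of an oriented tree so that every column is the arc set of a directed path. Network matrices, and hence their transposes, are totally unimodular~\cite{Schrijver}. If $A$ is a network matrix, then $\mathcal H$ is a \emph{network hypergraph}.

\subsection{University Dual Admission}

An instance of \UDA{} has students, universities with capacities, and programs with quotas. Each program is run by one university. Students strictly rank the programs they apply to, and prefer any of them to being unassigned. Programs and universities strictly rank their applicants; the ranking of a university is its \emph{master order}. An \emph{assignment} places each student in at most one of her programs, within all quotas and capacities. A student $s$ \emph{blocks} it with a program $p$ of a university $U$ if
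\begin{enumerate}[label=(\roman*),nosep]
\item $s$ prefers $p$ to her current situation;
\item $U$ has a free seat, or holds $s$, or holds a student whom it ranks below $s$; and
\item $p$ has a free seat, or holds a student whom it ranks below $s$.
\end{enumerate}
The task is to find a \emph{stable} assignment, one that no student blocks.

Take a hyperedge $\{s,U,p\}$ for each application. Bir\'o, Cs\'aji and Schlotter~\cite{BCS25} proved that this is a network hypergraph, and that its stable $b$-matchings correspond bijectively to the stable assignments. Here $b$ is given by the capacities and quotas and is one on students. The lists are inherited, with a university ordering the applications of a single student as she does.

\subsection{Total search and PPAD}

We refer to~\cite{Pap94} for the class \PPAD{} and for reductions between search problems. We use Scarf's lemma in the following form~\cite{Scarf67,AF03,BF16}. For every hypergraph with lists and capacities, there is an $x\ge0$ with $Ax\le b$ such that
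\begin{equation}\label{eq:scarf}
 \text{every $e\in E$ has a vertex $v\in e$ with }\sum_{f\succeq_v e}x_f=b(v).
\end{equation}
Finding such an $x$ is a case of the computational version of Scarf's lemma, which is in \PPAD~\cite{KPRST13}. The following consequence is standard.

\begin{proposition}\label{prop:membership}
If $\mathcal P(\mathcal H,b)$ is integral, then a stable $b$-matching exists, and finding one is in \PPAD. This covers unimodular hypergraphs, normal hypergraphs with $b\equiv1$, and \UDA.
\end{proposition}

\begin{proof}
Add to each hyperedge a private vertex of capacity one. The stable $b$-matchings are unchanged, and the system $x\ge0$, $Ax\le b$ now describes $\mathcal P(\mathcal H,b)$. Given a point $x$ of this polytope satisfying~\eqref{eq:scarf}, use linear programming to find a vertex $x'$ of the smallest face containing $x$. Zero coordinates stay zero and tight constraints stay tight, so $x'$ satisfies~\eqref{eq:scarf}. Being integral, it is a stable $b$-matching.
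\end{proof}

\subsection{Pure-Circuit}

A \PC{} instance consists of nodes and gates. Every gate involves three distinct nodes, and every node is an output of exactly one gate. The task is to give each node $z$ a value $x[z]\in\{0,1,\bot\}$, where $0$ and $1$ are the \emph{pure} values, subject to the following rules.
\begin{itemize}[nosep]
\item $(\NOR,u,v,w)$ reads $u,v$ and outputs $w$. If both inputs are $0$, the output is $1$. If some input is $1$, the output is $0$.
\item $(\PUR,u,v,w)$ reads $u$ and outputs $v,w$. At least one output is pure. If the input is pure, both outputs equal it.
\end{itemize}
This problem is \PPAD-complete~\cite[Theorem~2.1]{DFHM24}. We use a normal form similar to that of~\cite[Corollary~2.3]{DFHM24}.

\begin{lemma}\label{lem:normal}
\PC{} remains \PPAD-hard when each node is read by at most one gate and the nodes carry signs $\sigma(z)\in\{+1,-1\}$ such that, in each gate, every input has the opposite sign to every output.
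\end{lemma}

\begin{proof}
Give the original nodes the sign $+1$. If an original node $u=r_0$ has $k$ readers, add the gates $(\PUR,r_{i-1},r_i,s_i)$ for $1\le i\le2k$, with new nodes $r_i,s_i$ of sign $(-1)^i$. Let the $j$-th reader read $s_{2j-1}$ in place of $u$. The new instance has the required form. In any solution, a pure value of $u$ reaches every $s_i$. Moreover, changing an input of a satisfied gate to $\bot$ leaves it satisfied. So the values of the original nodes solve the original instance.
\end{proof}

\section{Stable \texorpdfstring{$b$}{b}-matchings in network hypergraphs}\label{sec:uda}

Start from a circuit as in Lemma~\ref{lem:normal}; the signs play no role in this section. An \emph{inverter} is a gate with one or two inputs and one or two outputs that obeys three rules:
\begin{enumerate}[label=(I\arabic*),nosep]
\item if all inputs are $0$, then all outputs are $1$;
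\item if some input is $1$, then all outputs are $0$;
\item if there are two outputs, then at least one is pure.
\end{enumerate}
A \NOR{} gate is an inverter. Replace each gate $(\PUR,u,v,w)$ by an inverter from $u$ to a new node $u'$ and an inverter from $u'$ to $v,w$; together they enforce the \PUR{} rule. (Negated \PUR{} gates also appear in~\cite{CL25}.) Now every gate is an inverter.

\paragraph{Node students.}
Every node has two students. Each such student $s$ has her own \emph{home program} $\home(s)$ as first choice. She also has a \emph{rival} $\bar s$, who applies only to $\home(s)$, and this program ranks $\bar s\succ s$. If her node is read by a gate, her second choice is an \emph{input program} $\inp(s)$ with no other applicant. All quotas are one.

\paragraph{The gadget.}
Let $I$ and $O$ be the sets of students of the inputs and of the outputs of a gate. The gate has one university $U$, of capacity $|O|+1$. It runs the programs $\inp(s)$ for $s\in I$ and $\home(s)$ for $s\in O$. Its master order is
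\[
 O\ \succ\ I\ \succ\ \{\bar s:s\in O\}.
\]
If there are two outputs $v,w$, the two rivals belonging to $v$ precede the two belonging to $w$. Otherwise the order within each group is arbitrary.

\paragraph{Correctness.}
Fix a stable assignment. A node student is \emph{away} if she is not in her home program. Set $x[z]=0$, $\bot$ or $1$ according as zero, one or two students of $z$ are away.

\begin{lemma}\label{lem:inverter}
The values $x$ satisfy every inverter.
\end{lemma}

\begin{proof}
Consider a gate with $I,O,U$ as above. For $s\in O$ the program $\home(s)$ is occupied. Otherwise $s$ would block with it, since $U$ either has a free seat or holds a student outside $O$. Thus $s$ is away exactly when $\bar s$ is admitted.

Let $t$ be one of the rivals at $U$ or an away student of $I$. Her program at $U$ ranks her first, and she is unassigned unless she gets it. By stability,
\begin{equation}\label{eq:admit}
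 \text{$t$ is admitted to $U$ if $U$ has a free seat or holds a student ranked below $t$.}
\end{equation}

(I1) If no student of $I$ is away, then $U$ holds only $|O|$ students. By~\eqref{eq:admit} all rivals are admitted, so all outputs are $1$.

(I2) Suppose that two students of $I$ are away. If a rival were admitted, then by~\eqref{eq:admit} both of them would be, and $U$ would hold at least $|O|+2$ students. So no rival is admitted, and all outputs are $0$.

(I3) If $x[w]\ne0$, then a rival belonging to $w$ is admitted. By~\eqref{eq:admit} so are both rivals belonging to $v$, and $x[v]=1$.
\end{proof}

\begin{theorem}\label{thm:uda}
\UDA{} is \PPAD-complete, even when university capacities are at most five, each program has quota one and at most two applicants, and each student lists at most two programs, run by different universities.
\end{theorem}

\begin{proof}
The construction takes polynomial time. It meets the restrictions because $|O|\le4$ and no gate reads its own output. Lemma~\ref{lem:inverter} gives hardness, and Proposition~\ref{prop:membership} gives membership.
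\end{proof}

\subsection{Capacity two}

If longer student lists are allowed, the gadget can be split into a chain of smaller universities.

\begin{proposition}\label{prop:two}
\UDA{} is \PPAD-complete with university capacities two, quotas one, and at most five programs per student. Hence finding a stable $b$-matching is \PPAD-complete on network hypergraphs with hyperedges of size three and $b\le2$.
\end{proposition}

\begin{proof}
In each gadget write $O=\{s_1,\dots,s_m\}$, with the students of $w$ first if there are two outputs. Replace $U$ by universities $U_1,\dots,U_m$ of capacity two. University $U_i$ runs $\home(s_i)$, and it ranks $s_i$ first and $\bar s_i$ last. After her first choice, a student of $I$ applies to $U_1,\dots,U_m$ in this order, and $\bar s_i$ applies to $U_{i+1},\dots,U_m$ in this order. Each of these further applications goes to a private program.

Fix a stable assignment. Call an applicant of $U_i$ other than $s_i,\bar s_i$ a \emph{visitor} of $U_i$ if she gets none of her earlier choices. Let $a_i$ be the number of these visitors, so that $a_1$ counts the away students of $I$. As before, $\home(s_i)$ is occupied, and we have three facts.
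\begin{itemize}[nosep]
\item If $a_i=0$, then $U_i$ has a free seat, so it admits $\bar s_i$.
\item If $U_i$ admits $\bar s_i$, then it admits all its visitors, so $a_i\le1$ and $a_{i+1}=0$.
\item If $a_i\ge2$, then $U_i$ rejects $\bar s_i$ and at least one visitor, so $a_{i+1}\ge2$.
\end{itemize}
Thus all of $O$ is away if $a_1=0$, and none of $O$ is away if $a_1\ge2$. Also, if $s_i$ is away, then so are $s_{i+1},\dots,s_m$. These statements give (I1)--(I3). Membership and the hypergraph formulation follow from Section~\ref{sec:prelim}.
\end{proof}

\section{Stable matchings in unimodular hypergraphs}\label{sec:unimodular}

We return to a circuit of \NOR{} and \PUR{} gates, with signs $\sigma$, as in Lemma~\ref{lem:normal}.

\subsection{The formula}

Each node $z$ has two Boolean variables $z^0,z^1$, where $z^i$ means that $z$ has the value $i$. It also has a \emph{node clause} $n(z)=\neg z^0\vee\neg z^1$. The gates have the following \emph{gate clauses}:
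\[
\begin{array}{llll}
 (\NOR,u,v,w):\quad & \neg u^0\vee\neg v^0\vee w^1,\quad & & \neg(u^1\vee v^1)\vee w^0;\\[3pt]
 (\PUR,u,v,w):\quad & \neg u^0\vee v^0, & v^1\vee w^0,\quad & \neg u^1\vee w^1.
\end{array}
\]
A gate clause is thus a disjunction of two or three \emph{terms}. Each term is either a variable of an output, or a negated expression in one or two variables of the inputs. We call terms of the second kind \emph{guards}.

\begin{lemma}\label{lem:formula}
Suppose that all clauses are true. Put $x[z]=i$ if $z^i$ is true, and $x[z]=\bot$ if $z^0$ and $z^1$ are false. Then $x$ solves the circuit.
\end{lemma}

\begin{proof}
The node clauses make $x$ well defined, and the clauses of a \NOR{} gate restate its rule. For a \PUR{} gate, the middle clause gives a pure output. A pure input is copied because $u^0\Rightarrow v^0\Rightarrow\neg v^1\Rightarrow w^0$ and $u^1\Rightarrow w^1\Rightarrow\neg w^0\Rightarrow v^1$.
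\end{proof}

\subsection{The reduction}

The hypergraph $\mathcal H$ has one hyperedge for each variable, each clause and each guard. It also has three \emph{helper} hyperedges $y_1,y_2,y_3$ for each variable $y$. We specify the vertices by their lists: every list below is a vertex, and a hyperedge consists of the lists in which it appears.

A variable $y$ of a node $z$ is a term of exactly one gate clause, which we call $c(y)$. For each such $y$, create the four lists
\begin{equation}\label{eq:var}
 y\succ c(y)\succ y_1,\qquad y_1\succ y_2,\qquad y_2\succ y_3,\qquad y_3\succ n(z)\succ y.
\end{equation}
For each guard $t$ of a gate clause $c$, create the lists
\begin{equation}\label{eq:guard}
 t\succ c,\qquad\text{and}\qquad y\succ t\quad\text{for each variable $y$ in $t$}.
\end{equation}
This completes the construction, which is summarized in Table~\ref{tab:all}.

\begin{table}[ht]
\centering
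\small
\begin{tabular}{@{}llcrc@{}}
\toprule
Hyperedge & Beaten by & Size & Sign & Parent\\
\midrule
variable $y$ of a node $z$ & $y_3$, $n(z)$ & $2$ or $3$ & $\sigma(z)$ & $\rho$\\
\quad helper $y_1$ & $y$, $c(y)$ & $2$ & $\sigma(z)$ & $y$\\
\quad helper $y_2$ & $y_1$ & $2$ & $-\sigma(z)$ & $y$\\
\quad helper $y_3$ & $y_2$ & $2$ & $\sigma(z)$ & $y$\\
node clause $n(z)$ & $z^0_3$, $z^1_3$ & $2$ & $-\sigma(z)$ & $\rho$\\
clause of a gate with output $z$ & its terms & $2$ or $3$ & $-\sigma(z)$ & $\rho$\\
guard of a gate with output $z$ & its variables & $2$ or $3$ & $\sigma(z)$ & $\rho$\\
\bottomrule
\end{tabular}
\caption{The hyperedges of $\mathcal H$. The last two columns define the tree in Lemma~\ref{lem:tree}.}
\label{tab:all}
\end{table}

\begin{lemma}\label{lem:sat}
Let $M$ be a stable matching of $\mathcal H$, and call a variable true if it lies in $M$. Then all clauses are true.
\end{lemma}

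\begin{proof}
By~\eqref{eq:star}, a guard lies in $M$ exactly when it is true. Hence a gate clause lies in $M$ exactly when it is false. Also, $y_1\in M\iff y_2\notin M\iff y_3\in M$ for every variable $y$.

\emph{Node clauses are true.} If $z^0,z^1\in M$, then the last list in~\eqref{eq:var} excludes $n(z)$, $z^0_3$ and $z^1_3$ from $M$. This contradicts~\eqref{eq:star} for $n(z)$.

\emph{The clauses of a gate have the same truth value.} Let $y$ be a variable of $z$. If $y\in M$ or $y_1,y_3\in M$, then the first and last lists in~\eqref{eq:var} exclude both $c(y)$ and $n(z)$ from $M$. Otherwise $y,y_1,y_3\notin M$, and~\eqref{eq:star} applied to $y_1$ and to $y$ puts both $c(y)$ and $n(z)$ in $M$. Therefore
\[
 c(z^0)\in M\iff n(z)\in M\iff c(z^1)\in M.
\]
The claim follows, since the clauses of a \NOR{} gate are $c(w^1)$ and $c(w^0)$, and those of a \PUR{} gate are $c(v^0)$, $c(v^1)=c(w^0)$ and $c(w^1)$.

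\emph{Some clause of each gate is true.} If the first clause of a gate is false, then $z^0$ is true for each input $z$. By the node clauses, $z^1$ is false for each input $z$, so the last clause is true.
\end{proof}

\subsection{Unimodularity}

\begin{lemma}\label{lem:tree}
The incidence matrix of $\mathcal H$ is the transpose of a network matrix.
\end{lemma}

\begin{proof}
Form a tree on the hyperedges and a root $\rho$. The helpers of $y$ are children of $y$, and all other hyperedges are children of $\rho$. Give the hyperedges the signs in Table~\ref{tab:all}; these are well defined because the outputs of a gate have equal signs. Identify each hyperedge with the arc between it and its parent. Direct this arc towards the parent if the sign is $+1$, and away from the parent otherwise.

We check that every list is the arc set of a directed path. If $\sigma(z)=+1$, the four lists in~\eqref{eq:var} are the paths
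\[
 y_1\to y\to\rho\to c(y),\qquad y_1\to y\to y_2,\qquad y_3\to y\to y_2,\qquad y_3\to y\to\rho\to n(z).
\]
If $\sigma(z)=-1$, they are the reverse paths. A guard has the opposite sign to its clause. It also has the opposite sign to its variables, because they belong to inputs of its gate. So each list in~\eqref{eq:guard} consists of one arc entering $\rho$ and one arc leaving $\rho$.
\end{proof}

\begin{theorem}\label{thm:unimodular}
It is \PPAD-complete to find a stable matching of a unimodular hypergraph, even when the hypergraph is linear, all hyperedge sizes and degrees are at most three, and the incidence matrix is the transpose of a network matrix.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:membership} gives membership. The hypergraph $\mathcal H$ is built in polynomial time, and it is unimodular by Lemma~\ref{lem:tree}. Each of its stable matchings yields a solution of the circuit by Lemmas~\ref{lem:sat} and~\ref{lem:formula}.

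Every list has at most three entries, which bounds the degrees. A variable appears in two of its own lists and in at most one guard list, since its node is read at most once. A gate clause appears in one list per term. A guard appears in two or three lists, and helpers and node clauses appear in two. Finally, \eqref{eq:var} and~\eqref{eq:guard} show that no two hyperedges appear together in two lists, so $\mathcal H$ is linear.
\end{proof}

\subsection{Normal hypergraphs and kernels in perfect graphs}

The hardness consequences drawn in~\cite{Csa26} follow as they do there. A \emph{kernel} of a digraph is an independent set that receives an arc from every vertex outside it. An orientation of a graph is \emph{clique-acyclic} if no clique contains a directed cycle.

\begin{corollary}
It is \PPAD-complete to find a stable matching of a normal hypergraph. It is \PPAD-hard to find a kernel of a clique-acyclic orientation of a perfect graph with clique number at most three.
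\end{corollary}

\begin{proof}
The hypergraph $\mathcal H$ is normal, so the first claim follows from Theorem~\ref{thm:unimodular} and Proposition~\ref{prop:membership}. For the second, draw an arc $e\to f$ whenever $f$ beats $e$. By linearity this is an orientation of the line graph of $\mathcal H$, and by~\eqref{eq:star} its kernels are the stable matchings. Lov\'asz~\cite{Lovasz72} showed that a normal hypergraph has a perfect line graph, and that any family of its pairwise intersecting hyperedges has a common vertex. So each clique lies within one list, which makes it acyclic and of size at most three.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both central theorems of~\cite{Csa26} follow from one repeated piece: four lists per variable for unit capacities, and one university per gate for \UDA. With unit capacities, stable matchings can be found in polynomial time for network matrices~\cite{CK26}, while the problem is \PPAD-complete for their transposes. For network matrices themselves, hardness begins at capacity two.

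We have not revisited the results of~\cite{Csa26} on near-feasible matchings with couples. We also do not know whether \UDA{} remains hard when capacities and student lists are both bounded by two. The complexity of stable $b$-matching on subpath hypergraphs~\cite{BCS25} is not settled by our constructions.

\section*{Declaration of AI use}
This paper, including its proofs, was produced by Claude (Anthropic). The proofs have not been checked by computer.

\end{document}
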